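\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\dnf{\mathop{\mathpalette\Ind{}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\newcommand{\St}{\mathrm{St}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\st}{^{\mathrm{st}}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\U}{\mathcal U}
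\newcommand{\G}{\Gamma}

\title{Stable domination over the value group:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An algebraically closed valued field has a stable residue field $k$ and an ordered value group $\G$. Haskell, Hrushovski and Macpherson \cite{HHM} discovered that, over a suitable base, the value group accounts for all the instability of a type. If $C$ is a maximally complete algebraically closed valued field and $a$ is any sequence of imaginaries, then $\tp(a/C\cup\G(Ca))$ is stably dominated. This result, together with a version for $C$ not algebraically closed, is Theorem~12.18 of their monograph. It is the main part of the assertion that the theory ACVF is metastable, and it underlies later work on Berkovich spaces \cite{HL} and on definable groups \cite{HR}. We give here a short proof of both versions (Theorem~\ref{main}).

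The original argument has two stages. One first treats a field extension $L$ of $C$ over the base $C\cup\G(L)$. This requires a description of the stable part of $L$, and a perturbation of the valuation by a composite of places \cite[12.9--12.16]{HHM}. One then passes to $a\in\dcl(L)$. The base must now be cut down from $C\cup\G(L)$ to $C\cup\G(Ca)$, and this is done by the descent theorem for stable domination \cite[4.9, 4.10]{HHM}. Resolutions of the geometric sorts \cite[Chapter~11]{HHM} also enter, and they offer another route to imaginaries, by supplying a field with no surplus values.

Both stages have been revisited. The perturbation method was carried over to real closed valued fields by Ealy, Haskell and Ma\v r\'\i kov\'a \cite{EHM}, and to henselian fields by Vicar\'\i a \cite{V}. The work closest to ours is that of Ealy, Haskell and Simon \cite{EHS}. They single out separated bases as the essential hypothesis and the fibres of $\RV$ as the dominating sorts, and they handle imaginaries by resolution. Simon and Vicar\'\i a \cite{SV} have considerably shortened the proof of descent in ACVF.

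The proof below has no second stage. We keep the base $B=C\cup\G(Ca)$ throughout, and take $L$ to be the given field, whatever its value group. The point is that the surplus values of $L$ are not algebraic over $a$ and the stable part of $L$. So, given a test model $M$, an automorphism fixing $a$ moves them all outside the value group of $M$. After this move they cannot take part in a cancellation between $L$ and $M$. A shortest cancellation is therefore a linear relation in the stable part over $B$. By independence its coefficients are algebraic over $B$, and this forces a cancellation over $C$. A separated basis over $C$ thus remains separated over $M$, and quantifier elimination finishes the proof. We use no descent, germs, resolutions or auxiliary valuations, and no classification of imaginaries or of stable sets.

The ingredients are classical. Separated bases are due to Baur \cite{Baur}, and their use to compute the valuation on a compositum comes from \cite{HHM}. Linear algebra with leading terms is familiar from Temkin's graded reductions \cite{T} and from \cite{EHS}, and taking a shortest relation is the usual way to find a field of definition. What we believe to be new is the general position argument of Section~3, and its combination with these devices in Proposition~\ref{persist}. The last section adds the known proof that invariant extensions exist, so that metastability is obtained in full.

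\section{Some background on stability and valued fields}

We work in a universal domain $\U$ for a completion of ACVF, with all imaginary sorts. (By \cite{hhm} this amounts to working in the geometric sorts, as is done in \cite{HHM}.) Parameter sets, subfields and sequences are small, but may be infinite. The field sort is $K$, and the valuation is written multiplicatively, as $|-|:K\to\G\cup\{0\}$. A subfield $F$ has value group $\G_F$ and residue field $k_F$. For any set $X$ we put $\G(X):=\dcl(X)\cap\G$; since $\G$ is ordered, this equals $\acl(X)\cap\G$. By a \emph{model} we mean a non-trivially valued algebraically closed subfield of $K$.

The first fact collects Robinson's quantifier elimination and its standard consequences; see \cite[Section~2.1]{hhm}.

\begin{fact}\label{qe}
(i) Let $F$ be a subfield of $K$, let $\Delta\subset\G$, and let $x,x'$ be sequences from $K$. If $|P(x)|=|P(x')|$ for all polynomials $P$ over $F$, then $x\equiv_{F\Delta}x'$.

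(ii) If $M$ is a model, then $\dcl(M)$ is an elementary substructure of $\U$.

(iii) The residue field is stable and stably embedded.

(iv) The value group is stably embedded and, as a divisible ordered abelian group, eliminates imaginaries. So an $X$-definable subset of $\G^n$ is $\G(X)$-definable.
\end{fact}

A valued field is \emph{maximally complete} if it has no proper immediate extension. Trivially valued fields are included.

\begin{fact}[Krull, Kaplansky; see \cite{Kap}]\label{kap}
Every valued field has a maximally complete immediate extension. In a maximally complete field, every pseudo-convergent sequence has a pseudo-limit.
\end{fact}

A definable set is stable and stably embedded exactly when no formula $\varphi(x,y)$, with $x$ ranging over a power of that set, has the order property (see the Appendix of \cite{CH} for stable embeddedness). Such sets are closed under finite unions, products and definable images. Those which are $B$-definable, with their $B$-definable relations, form a stable many-sorted structure $\St_B$. We write $\dnf$ for non-forking in $\St_B$, and put
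\[
X\st:=\dcl(BX)\cap\St_B .
\]
Finite sets are stable, so $B\subseteq X\st$ for every $X$. From stability theory we need only existence, symmetry and transitivity of non-forking, and the fact that a type which does not fork over $B$ is definable over $\acl(B)$; see \cite[Chapter~1]{P}.

\begin{definition}[{\cite[3.9]{HHM}}]
The type $\tp(a/B)$ is \emph{stably dominated} if $\tp(D/a\st)\vdash\tp(D/Ba)$ for every $D$ such that $a\st\dnf_B D\st$.
\end{definition}

Note that $\tp(X/E)\vdash\tp(X/EY)$ is symmetric in $X$ and $Y$, since it says that $\tp(X/E)\cup\tp(Y/E)$ is complete. We refer to this as \emph{symmetry of implication}.

We shall also use Neumann's Lemma \cite[Lemma~2.3]{N}, in the following form, which is obtained from the finite version by compactness.

\begin{fact}\label{neumann}
For any $E,X,Y$ there is $\sigma\in\Aut(\U/E)$ with $\sigma(X)\cap Y\subseteq\acl(E)$.
\end{fact}

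Finally, let $\RV$ be the group $K^\times/\{x:|x-1|<1\}$, with quotient map $\rv$. Thus $\rv(x)=\rv(y)$ if and only if $|x-y|<|x|$. For $\delta\in\G$ put $\RV_\delta:=\{\rv(x):|x|=\delta\}$, and identify $\RV_1$ with $k^\times$. Each $\RV_\delta$ is a coset of $k^\times$, so it is a sort of $\St_B$ whenever $\delta\in B$.

\section{General position}

In this section we lift an independent pair $a,D$ to a pair of fields which are independent in $\St_B$, and share no values outside $B$. The first lemma records the usual consequences of stable embeddedness.

\begin{lemma}\label{embedded}
Let $X$ be any set, $s$ a sequence from $\St_B$, and $\gamma$ a sequence from $\G$.

(i) $\tp(s/X\st)\vdash\tp(s/BX)$.

(ii) $\G(BXs)=\G(BX)$, and $\tp(\gamma/\G(BX))\vdash\tp(\gamma/BXs)$.
\end{lemma}

\begin{proof}
(i) A $BX$-definable subset of a product of sorts of $\St_B$ can be defined with parameters in $\St_B$. Its code therefore lies in a $B$-definable quotient of a product of such sorts, and so belongs to $X\st$.

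(ii) Let $f$ be a $BX$-definable function from a product of sorts of $\St_B$ to $\G$. The formula $f(x)<f(y)$ does not have the order property, so $f$ has finite image. Hence its values lie in $\G(BX)$. This gives the first assertion, and the second follows by Fact~\ref{qe}(iv).
\end{proof}

\begin{lemma}\label{position}
Let $C\le L$ be subfields of $K$, let $a$ be a sequence from $\dcl(L)$, and put $\Delta:=\G(Ca)$ and $B:=C\cup\Delta$. Suppose that $a\st\dnf_B D\st$. Then, after replacing $L$ by a conjugate over $Ba$, there is a model $M\supseteq C$ with $BD\subseteq\dcl(M)$ such that
\[
L\st\dnf_B M\st\qquad\text{and}\qquad \G_L\cap\G_M\subseteq\Delta. \tag{$*$}
\]
\end{lemma}

\begin{proof}
Take any model $M\supseteq C$ with $BD\subseteq\dcl(M)$. By Lemma~\ref{embedded}(i), each realisation of $\tp(M\st/D\st)$ is the stable part of a conjugate of $M$ over $BD$. So we may suppose that $M\st\dnf_{D\st}a\st$, and then $M\st\dnf_B a\st$ by transitivity. In the same way, conjugating $L$ over $Ba$, we may suppose that $L\st\dnf_{a\st}M\st$, and then $L\st\dnf_B M\st$.

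Now put $E:=a\cup L\st$, a set containing $B$. By Lemma~\ref{embedded}(ii),
\[
\acl(E)\cap\G=\G(Ba)=\Delta .
\]
By Fact~\ref{neumann} there is $\sigma\in\Aut(\U/E)$ with $\sigma(\G_L)\cap\G_M\subseteq\Delta$. Replace $L$ by $\sigma(L)$; this does not change $L\st$.
\end{proof}

\section{Maximally complete fields and domination}

A tuple $b_1,\ldots,b_n$ from $K^\times$ is \emph{separated} over a subfield $F$ if
\[
\Bigl|\sum_i f_ib_i\Bigr|=\max_i|f_ib_i|\qquad\text{for all }f_1,\ldots,f_n\in F .
\]
We show first that separated bases exist over a maximally complete field, and then that condition $(*)$ keeps them separated over $M$. The first lemma is Baur's, and we include the standard proof.

\begin{lemma}\label{baur}
If $C$ is maximally complete, then every finite-dimensional $C$-subspace of $K$ has a basis which is separated over $C$.
\end{lemma}

\begin{proof}
Call a set $\{c\in C:|c-c_0|\le\rho\}$, with $c_0\in C$ and $\rho\in\G$, a ball of $C$. Any chain of such balls has a common point. Indeed, if the chain has no least member, take a strictly decreasing coinitial sequence $(X_\alpha)$ in it, and choose $c_\alpha\in X_\alpha\setminus X_{\alpha+1}$. Then $(c_\alpha)$ is pseudo-convergent, and a pseudo-limit lies in every $X_\alpha$.

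Now suppose that $V$ has a separated basis $b_1,\ldots,b_n$, and let $u\in K\setminus V$. For $v\in V$ the sets
\[
Y_v:=\{w\in V:|u-w|\le|u-v|\}=\{w\in V:|w-v|\le|u-v|\}
\]
form a chain. In the coordinates given by the $b_i$, each $Y_v$ is a product of balls of $C$. So the $Y_v$ have a common point $w$. Put $b:=u-w$. For all $v\in V$ we have $|b+v|\ge|b|$, and hence $|b+v|=\max\{|b|,|v|\}$. Thus $b_1,\ldots,b_n,b$ is a separated basis of $V+Cu$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{leading}
Let $C$ be a subfield of $K$, let $\Delta\subset\G$, and let $m\in K^\times$. If $\rv(m)\in\acl(C\Delta)$, then $\rv(m)=\rv(c)$ for some non-zero $c\in C\alg$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $z\in K$ such that $|z|=|m|$ and $\rv(z)\ne\rv(c)$ for all non-zero $c\in C\alg$. For $z\in Z$ and $c\in C\alg$ we have $|z-c|=\max\{|m|,|c|\}$. Polynomials over $C$ split in $C\alg$, so by Fact~\ref{qe}(i) all elements of $Z$ have the same type over $C\Delta$. As $C\alg$ is small, $\rv(Z)$ is infinite. Hence $m\notin Z$.
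\end{proof}

Recall that $k_L$ is a \emph{regular} extension of $k_C$ if it is linearly disjoint from $k_C\alg$ over $k_C$.

\begin{proposition}\label{persist}
Let $C\le L$ be subfields of $K$, with $k_L$ regular over $k_C$ and $\G_L/\G_C$ torsion free. Let $\Delta\subset\G$ and $B:=C\cup\Delta$. Suppose that $M\supseteq C$ is a model with $B\subseteq\dcl(M)$, and that $(*)$ holds. Then every tuple from $L$ which is separated over $C$ is separated over $M$.
\end{proposition}

\begin{proof}
Let $b_1,\ldots,b_n$ be a counterexample with $n$ least, and choose $m_i\in M$ with $|\sum m_ib_i|<\max|m_ib_i|$. The values $|m_ib_i|$ are all equal, since a term of smaller value could be deleted. Dividing the $b_i$ by $b_1$ and the $m_i$ by $m_1$, we may suppose that
\[
b_1=m_1=1,\qquad |m_ib_i|=1\ \text{ for each }i,\qquad \Bigl|\sum m_ib_i\Bigr|<1 .
\]
Put $\delta_i:=|b_i|=|m_i|^{-1}$. Then $\delta_i\in\G_L\cap\G_M\subseteq\Delta$. Hence $x_i:=\rv(b_i)$ lies in $L\st$, and $y_i:=\rv(m_i)$ lies in $M\st$.

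\medskip
\emph{Claim.} Each $y_i$ is algebraic over $B$.

\emph{Proof of Claim.} Consider the following condition $\varphi(x,z)$ on $z\in\prod_i\RV_{\delta_i^{-1}}$, in which the sum is taken in $k$:
\[
z_1=1\quad\text{and}\quad\sum_i x_iz_i=0 .
\]
It is satisfied by $y$. Any solution $z$ in $\dcl(M)$ has the form $z_i=\rv(m_i')$ with $m_i'\in M$ and $m'_1=1$, and then
\[
\Bigl|\sum_{i\ge2}(m_i-m_i')b_i\Bigr|<1 .
\]
By minimality of $n$, the tuple $b_2,\ldots,b_n$ is separated over $M$. So $|m_i-m_i'|<|b_i|^{-1}=|m_i|$ for each $i$, that is, $z=y$.

Since $x\dnf_B M\st$, the type $\tp(x/M\st)$ is definable over $\acl(B)$. Its $\varphi$-definition is a formula over $\acl(B)$ whose only solution in $\dcl(M)$ is $y$. As $\dcl(M)$ is an elementary substructure containing $\acl(B)$, this formula has no other solution in $\U$. This proves the claim.

\medskip
By Lemma~\ref{leading}, there are $c_i\in C\alg$ with $y_i=\rv(c_i)$. So $\delta_i=|c_i|^{-1}$ is an element of $\G_L$ of finite order modulo $\G_C$, and therefore lies in $\G_C$. Choose $e_i\in C$ with $|e_i|=|c_i|$. The relation $\sum x_iy_i=0$ becomes
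\[
\sum_i\res(c_i/e_i)\,\res(e_ib_i)=0 .
\]
Thus the elements $\res(e_ib_i)$ of $k_L$ are linearly dependent over $k_C\alg$, and so, by regularity, over $k_C$. Lifting a dependence gives $d_i\in C$ with $|\sum d_ie_ib_i|<1=\max|d_ie_ib_i|$. This is impossible, as $b_1,\ldots,b_n$ is separated over $C$.
\end{proof}

We can now prove Theorem~12.18 of \cite{HHM}.

\begin{theorem}\label{main}
Let $C$ be a maximally complete subfield of $K$, and let $a$ be any sequence from $\U$.

(i) Assume that $a$ lies in $\dcl(L)$ for some field $L\ge C$ such that $k_L$ is regular over $k_C$ and $\G_L/\G_C$ is torsion free. Then $\tp(a/C\cup\G(Ca))$ is stably dominated.

(ii) If $C$ is algebraically closed, then $\tp(\acl(Ca)/C\cup\G(Ca))$ is stably dominated.
\end{theorem}

\begin{proof}
(i) Put $\Delta:=\G(Ca)$ and $B:=C\cup\Delta$. Suppose that $a\st\dnf_B D\st$, and let $a'\equiv_{a\st}a$. By symmetry of implication, it is enough to show that $a'\equiv_{a\st D}a$. Conjugating $L$ over $Ba$ preserves our hypotheses, so we may take $L$ and $M$ as in Lemma~\ref{position}.

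Lemma~\ref{embedded} gives $\tp(L\st/a\st)\vdash\tp(L\st/Ba)$ and $\tp(\G_L/\Delta)\vdash\tp(\G_L/L\st a)$. Since $\Delta\subseteq a\st\subseteq L\st$, symmetry of implication yields
\[
\tp(a/a\st)\ \vdash\ \tp(a/L\st)\ \vdash\ \tp(a/L\st\G_L).
\]
So there is $\sigma\in\Aut(\U/L\st\G_L)$ with $\sigma(a)=a'$. The field $\sigma(L)$ is isomorphic to $L$ over $C$, and has the same stable part and the same value group. Hence Proposition~\ref{persist} applies to both $L$ and $\sigma(L)$.

Let $\ell$ enumerate $L$, and let $P$ be a polynomial over $M$. By Lemma~\ref{baur}, the monomials occurring in $P(\ell)$ span a $C$-subspace of $L$ with a separated basis $b_1,\ldots,b_n$. Writing them in this basis, and recalling that $\sigma$ fixes $C\subseteq M$, we obtain $m_i\in M$ with $P(\ell)=\sum m_ib_i$ and $P(\sigma\ell)=\sum m_i\sigma(b_i)$. By Proposition~\ref{persist}, and as $\sigma$ fixes $\G_L$,
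\[
|P(\ell)|=\max_i|m_i|\,|b_i|=\max_i|m_i|\,|\sigma(b_i)|=|P(\sigma\ell)| .
\]
By Fact~\ref{qe}(i), some $\tau\in\Aut(\U/M)$ agrees with $\sigma$ on $L$, and hence on $\dcl(L)$. Now $a$ and $a\st$ lie in $\dcl(L)$, and $D\subseteq\dcl(M)$. So $\tau$ fixes $a\st D$ and takes $a$ to $a'$, as required.

(ii) Choose a model $L\supseteq C$ with $\acl(Ca)\subseteq\dcl(L)$. As $k_C$ is algebraically closed and $\G_C$ is divisible, (i) applies to an enumeration of $\acl(Ca)$. Finally, $\G(\acl(Ca))=\G(Ca)$.
\end{proof}

\begin{remark}
Maximal completeness was used only through Lemma~\ref{baur}. So (i) holds for any $C$ such that the finite-dimensional $C$-subspaces of $L$ have separated bases. This is the kind of hypothesis adopted in \cite{EHS}; here it is carried to all imaginaries in $\dcl(L)$.
\end{remark}

\section{Invariant types and metastability}

Metastability over $\G$ \cite[4.11]{HHM} asks for two things. Every small set must lie in a small set $C$ such that $\tp(a/C\cup\G(Ca))$ is stably dominated for all $a$; and every type over an algebraically closed set must have an invariant extension. The second condition played no part above. We verify it for completeness, and claim no novelty in this section. The result and the density of definable types are from \cite[Chapter~8]{HHM}, and the argument follows the later treatments \cite{H,J,R}.

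We use two standard facts about one variable. By Holly's theorem \cite{Holly}, a definable subset of $K$ is canonically a finite disjoint union of sets of the form `a ball with finitely many proper sub-balls removed', where points and $K$ itself count as balls. Also, the generic type of a ball, which says that $x$ lies in the ball and in no proper sub-ball, is definable over a code for the ball \cite[Lemma~2.3.8]{hhm}. Consequently, a non-empty $E$-definable subset of $K$ belongs to a global type definable over $\acl(E)$.

\begin{proposition}\label{invariant}
Let $A=\acl(A)$. Every non-empty $A$-definable set belongs to an $A$-definable global type, and every type over $A$ has an $\Aut(\U/A)$-invariant extension to $\U$.
\end{proposition}

\begin{proof}
Each product of sorts is a $\emptyset$-definable image of a definable set of field tuples. So for the first assertion it suffices to consider $X\subseteq K^n$, and we use induction on $n$. Let $p$ be an $A$-definable global type on the projection of $X$ to $K^{n-1}$, and let $c$ realise $p$ in a larger universal domain. Over that domain, the fibre $X_c$ belongs to a type $q$ definable over $Acd$, for some finite $d\in\acl(Ac)$.

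As $\tp(d/\U c)$ is isolated, $\tp(cd/\U)$ is definable. It has finitely many conjugates under $\Aut(\U/A)$, because each of them extends $p$ and contains a fixed formula over $A$ making $d$ algebraic over $Ac$. So it is definable over $\acl(A)=A$. Now let $e$ realise $q$. For any formula $\varphi$ and for $u$ in $\U$, the condition $\varphi(c,e,u)$ is equivalent to $\psi(c,d,u)$ for some $\psi$ over $A$, and so to an $A$-definable condition on $u$. Thus $\tp(ce/\U)$ is an $A$-definable type on $X$.

For the second assertion, the $\Aut(\U/A)$-invariant types form a closed subset of $S_x(\U)$. Its image in $S_x(A)$ is closed by compactness and dense by the first assertion, so is all of $S_x(A)$.
\end{proof}

\begin{corollary}
ACVF is metastable over $\G$.
\end{corollary}

\begin{proof}
A small set lies in $\dcl(M)$ for some model $M$. Embed a maximally complete immediate extension $C$ of $M$ in $K$ over $M$. Its value group is divisible and its residue field is algebraically closed, so $C\alg$ is immediate over $C$, and hence equals $C$. Theorem~\ref{main}(i) now applies to every $a$, and gives the first condition with base $\dcl(C)$. Proposition~\ref{invariant} gives the second.
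\end{proof}

\end{document}
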